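\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Ort}{\operatorname{O}}
\newcommand{\cod}{\operatorname{cod}}
\newcommand{\dt}{\mathrm{dt}}
\newcommand{\spn}{\mathrm{sp}}
\newcommand{\ty}{\operatorname{type}}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathsf M}
\newcommand{\bH}{\mathbf H}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bW}{\mathbf W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

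\title[Dade's conjecture in defining characteristic]{Dade's conjecture for symplectic and orthogonal groups in the defining characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Dade's ordinary conjecture, together with Uno's refinement, for the finite symplectic and orthogonal groups in their defining characteristic. The result holds in arbitrary rank and over every finite field, including those of characteristic two, and it covers the simple groups of types $B_n$, $C_n$, $D_n$ and ${}^2D_n$. The proof rests on a recursion for alternating counts of characters of parabolic subgroups. We solve this recursion in closed form and compare the solution with Lusztig's classification.
\end{abstract}
\maketitle

\section{Introduction}

A perfect isometry between two $p$-blocks matches their characters so as to preserve the $p$-part of the codegree $|G|/\chi(1)$. Up to sign and a common factor, it also preserves the residue modulo $p$ of the $p'$-part. Brou\'e \cite{Broue} conjectured that a block with abelian defect groups is perfectly isometric, and even derived equivalent, to its Brauer correspondent. By iterating Murnaghan--Nakayama rules, Brunat and Gramain \cite{BG} constructed perfect isometries between blocks of equal weight in several families of groups. For the double covers of the symmetric groups, their work was followed by proofs of both forms of Brou\'e's conjecture \cite{Liv,KL,BK,ELV}.

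When the defect groups are not abelian, such an isometry with the Brauer correspondent need not exist. What should remain true is Dade's conjecture \cite{Dade}, which computes the number of characters of each defect as an alternating sum over local subgroups. Uno \cite{Uno}, following Isaacs and Navarro \cite{IN}, refined it so that it also records the residues above. Summing over all defects gives the Kn\"orr--Robinson form \cite{KR} of Alperin's weight conjecture. A proof of the latter was recently announced in \cite{AWC}, but that statement does not separate the defects. Sp\"ath \cite{Spath} has reduced Dade's conjecture to an equivariant statement about quasi-simple groups.

Groups of Lie type in their defining characteristic are a basic test of the conjecture. Their Sylow subgroups are far from abelian, and the relevant local subgroups are the parabolic subgroups, whose characters are not classified. The conjecture was proved for $\GL_n(q)$ by Olsson and Uno \cite{OU}, for $\operatorname{SL}_n(q)$ by Sukizaki \cite{Suk}, and for the unitary and special unitary groups by Ku \cite{Ku} and Bird \cite{Bird}. Outside type $A$, the earlier results known to us concern groups of small rank; see for example \cite{AHH}.

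In this paper we prove the conjectures of Dade and Uno for the symplectic and orthogonal groups of arbitrary rank in the defining characteristic (Theorem~\ref{th:main}). In particular, they hold for the simple groups $\operatorname{PSp}_{2n}(q)$, $\Omega_{2n+1}(q)$ and $\operatorname{P\Omega}^\pm_{2n}(q)$ (Corollary~\ref{cor:simple}).

As in \cite{BG}, we look for a rule that passes from a group to smaller groups of the same family, and we iterate it. The rule comes from Clifford theory for the unipotent radical of the stabilizer of a subspace, an idea already used in \cite{OU,Ku}. The new point is that the iterated rule factorizes as a product of simple operators (Theorem~\ref{th:master}). In odd characteristic, inverting this product expresses the count of characters of the group as a sum over unipotent classes. Each class contributes the alternating sum of Dade's conjecture for its reductive centralizer (Proposition~\ref{prop:expansion}). The conjecture then becomes an identity about Lusztig's symbols, which is proved by superposing two matchings of a path.

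Section~\ref{sec:gen} states the conjecture and introduces the weighted counts that we use. The recursion is established and solved in Section~\ref{sec:rec}. In Section~\ref{sec:char} we compute the global counts from Lusztig's classification, and in Section~\ref{sec:proof} we compare the two results.

We do not treat the exceptional groups, the blocks of spin groups that do not come from $\Omega_N(q)$, or the equivariance required in \cite{Spath}.

\section{Generalities}\label{sec:gen}

Throughout, $q$ is a power of the prime $p$. For odd $q$, we write $\chi_q$ for the quadratic character of $\F_q^\times$, and $\kappa=\chi_q(-1)$.

\subsection{The conjecture}
For a finite group $H$ and $\chi\in\Irr(H)$, put $\cod\chi=|H|/\chi(1)$. Let $G$ be a finite group and $\mathcal C$ a chain $1=Q_0<\dots<Q_{|\mathcal C|}$ of $p$-subgroups. For a block $B$ of $G$, let $k(\mathcal C,B,d,r)$ be the number of $\chi\in\Irr(N_G(\mathcal C))$ whose block induces to $B$ and which satisfy $(\cod\chi)_p=p^d$ and $(\cod\chi)_{p'}\equiv\pm r\pmod p$.

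\begin{conjecture}[Dade, Uno]\label{conj}
If $O_p(G)=1$ and $B$ has positive defect, then for all $d$ and $r$
\[
\sum_{\mathcal C}(-1)^{|\mathcal C|}k(\mathcal C,B,d,r)=0,
\]
where $\mathcal C$ runs over the chains up to conjugacy.
\end{conjecture}

Dade's ordinary conjecture is obtained by summing over the classes $\pm r$. Using radical chains instead gives the same sums \cite{KR,Dade}.

\subsection{Weighted counts}
Let $[x]$ be the class of $x$ in $\mathbb A=\mathbb Q^\times/\pm(1+p\mathbb Z_{(p)})$. Thus $[\cod\chi]$ records both $d$ and $\pm r$. Put
\[
t=[q],\qquad u=t^{-1},\qquad h=[2].
\]
We work in the group algebra $\mathbb C[\mathbb A]$ with $t^{1/4}$ and $h^{1/2}$ adjoined, and we put $\gamma=2h^{1/2}$. An element has \emph{defect zero} if it is a linear combination of classes of $p$-adic units.

A \emph{twist} on $H$ consists of a central element $z$ with $z^2=1$, two linear characters $\lambda_1,\lambda_2$ of order at most $2$, and $\iota\in\{0,1\}$. Suppose that $\chi=\lambda_1\chi=\lambda_2\chi$. On a module affording $\chi$, the two corresponding intertwiners commute up to a sign $e_\chi$. We set
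\[
K(H)=\sum_{\chi=\lambda_1\chi=\lambda_2\chi}\frac{\chi(z)}{\chi(1)}\,e_\chi^{\iota}\,[\cod\chi].
\]
This is multiplicative on direct products. Subgroups containing $z$ inherit the twist. If $X$ is an $H$-set on which $z$ acts trivially, we put $K(H,X)=\sum_{x\in X/H}K(H_x)$, and we extend this additively to virtual $H$-sets.

Suppose that $H=U\rtimes L$, with $z\in L$ and with the $\lambda_i$ trivial on $U$. For $\psi\in\Irr(U)$, a subgroup $L_0\le L_\psi$ containing $z$ and an $L_0$-set $X$, let $K^\psi(L_0,X)$ be the part of $K(UL_0,X)$ coming from characters that lie over $\psi$.

\begin{lemma}\label{lem:cliff}
For a virtual $L$-set $X$, we have $K(H,X)=\sum_{\psi\in\Irr(U)/L}K^\psi(L_\psi,X)$. If $\psi$ has an extension to $UL_0$ with $z$ in its kernel, then $K^\psi(L_0,X)=[\cod\psi]\,K(L_0,X)$.
\end{lemma}

\begin{proof}
These are the Clifford correspondence and Gallagher's theorem. Both commute with tensoring by $\lambda_i$, and both preserve $e_\chi$ and the value of the central character at $z$. The first preserves codegrees, and the second multiplies them by $\cod\psi$.
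\end{proof}

\begin{lemma}\label{lem:index}
Let $G\trianglelefteq H$, with $z\in G$ and $H/G$ elementary abelian of order at most $4$. Let $X$ be a virtual $H$-set. Then the sum $K(G,X)$, formed with $\lambda_1=\lambda_2=1$, is a $\mathbb Q[h^{-1}]$-linear combination of sums $K(H,X)$ with $\lambda_1,\lambda_2\in\Irr(H/G)$. If $\Irr(H/G)=\{1,\lambda\}$, it equals
\[
\tfrac12h^{-1}(K_1-K_\lambda)+2K_\lambda,
\]
where $K_1$ and $K_\lambda$ are the sums for $(\lambda_1,\lambda_2)=(1,1)$ and $(\lambda,1)$.
\end{lemma}

\begin{proof}
Let $\chi\in\Irr(H_x)$ have stabilizer $\Lambda_\chi$ in $\Lambda=\Irr(H/G)$. Consider the characters of the stabilizers of all the $G$-orbits in $Hx$. By Clifford theory, the $\Lambda$-orbit of $\chi$ accounts for $|\Lambda_\chi|$ of them, each of codegree $\cod\chi/|\Lambda:\Lambda_\chi|$. The only exception is when $|\Lambda_\chi|=4$ and $e_\chi=-1$; the orbit then accounts for one character, of codegree $\frac12\cod\chi$. So the contribution of $\chi$ depends only on $\Lambda_\chi$ and $e_\chi$, and the result follows by inclusion and exclusion.
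\end{proof}

\subsection{M\"obius sets}
For an $\F_q$-vector space $W$, let $\M(W)$ be the virtual $\GL(W)$-set of all chains $0=W^0<\dots<W^k=W$, each counted with the sign $(-1)^k$. Thus $\M(0)$ is a point.

\begin{lemma}\label{lem:mob}
\begin{enumerate}
\item[(a)] If $W\ne0$, then $\sum_{W'\le W}\M(W')=0$.
\item[(b)] Let $W_0\le W$. As virtual sets for the stabilizer of $W_0$,
\[
\M(W)=\sum_{W=W_0\oplus W_1}\M(W_0)\times\M(W_1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to compare the numbers of points fixed by each subgroup $H$. For $\M(W)$, this number is the M\"obius number of the lattice of $H$-submodules of $W$. Then (a) is the definition of the M\"obius function, and (b) is Crapo's complementation theorem \cite{Crapo} for this modular lattice.
\end{proof}

\subsection{General linear groups}
Let $w$ be an indeterminate, and put $y_i=u^{\binom i2}w^{2i}$. Fix $z=\pm1$ and a character $\lambda'$ of $\F_q^\times$ of order at most $2$. Let $g_a^{(j)}=K(\GL_a(q),\M(\F_q^a))$, for the twist given by $z$ and the single character $\lambda'^j\circ\det$. Define
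\begin{equation}\label{eq:Gamma}
\Gamma=\sum_{m_1\ge m_2\ge\cdots}\ \prod_{j\ge1}y_{m_j}\,g^{(j)}_{m_j-m_{j+1}},
\end{equation}
the sum being over all partitions.

\begin{proposition}\label{prop:GL}
For the twist given by $z$ and $\lambda'\circ\det$, we have
\[
\Gamma^{-1}=\sum_{n\ge0}u^{\binom n2}K(\GL_n(q))\,w^{2n}.
\]
\end{proposition}

\begin{proof}
Let $E\le V=\F_q^n$ have dimension $m$ and stabilizer $P$. Put $A_m^{(j)}(n)=K(P,\M(E))$, where the twisting character is multiplied by $\lambda'^j\circ\det_E$. The characters of the unipotent radical of $P$ are linear, and they correspond to the maps $\varphi\in\Hom(E,V/E)$. We apply Lemma~\ref{lem:cliff}, and then Lemma~\ref{lem:mob}(b) to $\ker\varphi$. A complement to $\ker\varphi$ is identified with the image of $\varphi$. The stabilizer in the Levi subgroup of $\varphi$ and of such a complement is the product of $\GL(\ker\varphi)$ and the stabilizer of the image in $\GL(V/E)$. Hence
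\[
A_m^{(j-1)}(n)=t^{m(n-m)}\sum_{a+b=m}g_a^{(j)}A_b^{(j)}(n-m).
\]
Multiply by $u^{\binom n2}w^{2n}$, sum over $n$ and iterate. This shows that the generating series of $\sum_mA_m^{(0)}(n)$ is $\Gamma$ times the series in the statement. By Lemma~\ref{lem:mob}(a), it is also equal to $1$.
\end{proof}

\section{A recursion for parabolic subgroups}\label{sec:rec}

\subsection{Notation}
A \emph{space} is an $\F_q$-vector space $V$ with either a symplectic form $B$, or a quadratic form $Q$ whose polar form $B$ is non-degenerate. We put $\varepsilon=-1$ in the first case and $\varepsilon=1$ in the second. The zero spaces of the two kinds are regarded as distinct. We write $G(V)$ for the isometry group and, if $\dim V=N$,
\[
\nu(V)=\tfrac14\bigl(N^2-(1+\varepsilon)N\bigr).
\]

For even $q$ we also need \emph{defective spaces}. These carry a quadratic form whose polar form has a non-singular line as its kernel. There is one in each odd dimension. The \emph{radical} of a quadratic or alternating form is the set of singular vectors orthogonal to every vector. Any complement to the radical is a space or a defective space.

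For quadratic $V$, let $\dt$ be the determinant if $q$ is odd, and $(-1)^{\text{Dickson invariant}}$ if $q$ is even. For odd $q$, let $\spn$ be the spinor character, whose value on the reflection in $v$ is $\chi_q(Q(v))$. Scaling $Q$ by a non-square replaces $\spn$ by $\spn\cdot\dt$.

We fix a twist as follows. The element $z$ is a scalar $\pm1$. For quadratic spaces, $(\lambda_1,\lambda_2)$ is one of
\[
(1,1),\qquad(\dt,1),\qquad(\spn,1),\qquad(\dt,\spn),
\]
and $\iota=0$ except possibly for the last pair. For symplectic spaces the characters are trivial. Let $\mathcal V$ be the set of isometry classes of all spaces if $\lambda_1=1$, and of quadratic spaces otherwise.

Let $E\le V$ be totally singular of dimension $m$, and write $V=(E\oplus E^*)\perp V'$. The stabilizer of $E$ is $P=U\rtimes L$, with $L=\GL(E)\times G(V')$. On $\GL(E)$, the character $\lambda_i$ is $\lambda_i'\circ\det$, where $\lambda_i'=\chi_q$ if $\lambda_i=\spn$ and $\lambda_i'=1$ otherwise. We take $\lambda'=\lambda_1'\lambda_2'$ in \eqref{eq:Gamma}. For $j\ge0$, define
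\[
a_m^{(j)}(V)=u^{\nu(V)}K(P,\M(E)),\qquad \sigma^{(j)}(V)=K(G(V),\M(V)).
\]
Here $\lambda_i$ is multiplied by $\lambda_i'^j\circ\det_E$ in the first formula, and by $\lambda_i'^j\circ\det_V$ in the second. The superscript matters only when $\spn$ occurs, and we omit it when $j=0$. We set $a^{(j)}_m(V)=0$ if $m$ exceeds the Witt index of $V$. We also use the notation $\sigma$ for defective spaces. Finally, put
\[
k(V)=a_0(V)=u^{\nu(V)}K(G(V)),\qquad D(V)=t^{\nu(V)}\sum_{m\ge0}a_m(V).
\]
Thus $D(V)$ is the alternating sum of $K$ over the stabilizers of flags of non-zero totally singular subspaces. It is the quantity that we have to compute.

We shall use three kinds of operators on functions $\phi$ on $\mathcal V$. Let $N=\dim V$.
\begin{itemize}
\item $(\bH\phi)(V)=\phi(V')$ if $V$ is the orthogonal sum of $V'$ and a hyperbolic plane, and $(\bH\phi)(V)=0$ if there is no such $V'$.
\item $(\bZ_r\phi)(V)=u^{rN/2}\sum_{E_1}\sigma(E_1)\phi(V)$, where $E_1$ runs over the classes of $r$-dimensional spaces of the kind opposite to $V$.
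\item $(\bW_c^{(j)}\phi)(V)=\sum\sigma^{(j)}(W_1)u^{\nu(V)-\nu(V'')}\phi(V'')$, summed over the pairs of classes with $V\cong W_1\perp V''$ and $\dim W_1=c$.
\end{itemize}
For even $q$ there are two exceptions.
\begin{itemize}
\item If $V$ is symplectic and $r$ is odd, then $(\bZ_r\phi)(V)=u^{rN/2}\sigma(E_1)\sum\phi(V^\sharp)$. Here $E_1$ is defective of dimension $r$, and $V^\sharp$ runs over the classes of quadratic spaces of dimension $N$.
\item If $V$ is quadratic and $c<N$ is odd, then $(\bW_c\phi)(V)=2h\,\sigma(W_1)u^{\nu(V)-\nu(V'')}\phi(V'')$ if $\lambda_1=1$, and $(\bW_c\phi)(V)=0$ if $\lambda_1=\dt$. Here $W_1$ is defective of dimension $c$, and $V''$ is symplectic of dimension $N-c-1$.
\end{itemize}
Adding a hyperbolic plane to both $V$ and $V''$ increases $\nu(V)-\nu(V'')$ by $c$. Together with Witt cancellation, this gives in all cases
\begin{equation}\label{eq:comm}
\bZ_r\bH=u^r\,\bH\bZ_r,\qquad \bW^{(j)}_c\bH=u^c\,\bH\bW^{(j)}_c .
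\end{equation}

\subsection{Subspaces}

\begin{lemma}\label{lem:sub}
Let $W$ run over the $G(V)$-orbits of subspaces of dimension $b+c$ whose radical has dimension $b$. Multiply $\lambda_i$ by $\lambda_i'^j\circ\det_W$. Then
\[
u^{\nu(V)}\sum_WK(G(V)_W,\M(W))=\bigl(\bW_c^{(j)}a_b^{(j)}\bigr)(V).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:mob}(b) to the radical $W_0$ of $W$. We obtain a sum over the pairs $(W_1,W_0)$, where $W_1$ has zero radical and $W_0\le W_1^\perp$ is totally singular. If $W_1$ is not defective, then $V=W_1\perp V''$ and the stabilizer of the pair is $G(W_1)\times G(V'')_{W_0}$. Witt's theorem gives the result.

Suppose that $W_1$ is defective, so that $q$ is even, and let $\ell=W_1\cap W_1^\perp$. The non-singular lines form one orbit. The stabilizer of $\ell$ is $C_2\times\Sp(\ell^\perp/\ell)$, where $C_2$ acts trivially on $\ell^\perp$ and $\dt$ is non-trivial on $C_2$. The subspace $W_1/\ell$ of $\ell^\perp/\ell$ is non-degenerate; let $V''=W_1^\perp/\ell$ be its orthogonal complement. The totally singular subspaces of $W_1^\perp$ correspond bijectively to the totally isotropic subspaces of $V''$. So the stabilizer of the pair is $C_2\times G(W_1)\times G(V'')_{W_0}$. Finally, $K(C_2)$ is $2h$ if $\lambda_1=1$, and $0$ if $\lambda_1=\dt$.
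\end{proof}

\subsection{Characters of the unipotent radical}
The group $U=U(E,V')$ can be identified with the set of pairs $(x,c)$, where $x\in E\otimes V'=\Hom(E^*,V')$ and $c$ is a bilinear form on $E^*$. The pairs are subject to $c(e,e)=Q(xe)$ if $\varepsilon=1$, and to $c(e,f)-c(f,e)=B(xe,xf)$ if $\varepsilon=-1$. The product is
\[
(x,c)(x',c')=\bigl(x+x',\,c+c'+B(x\,\cdot\,,x'\,\cdot\,)\bigr).
\]
In particular,
\begin{equation}\label{eq:dimU}
\nu(V)-\nu(V')=\log_q|U|+\tbinom m2 .
\end{equation}

Fix a non-trivial additive character $\psi_0$ of $\F_q$. The characters $\psi_\beta$ of the central subgroup $Z=\{(0,c)\}$ are then indexed by forms $\beta$ on $E$. These forms are alternating if $\varepsilon=1$ and quadratic if $\varepsilon=-1$. Let $\bar\beta$ be $\beta$ in the first case and its polar form in the second. Under $\psi_\beta$, the commutator pairing on $U/Z=E\otimes V'$ becomes $\psi_0\circ(\bar\beta\otimes B)$.

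\begin{lemma}\label{lem:heis}
Suppose that $\beta$ has zero radical. Put $r=\dim E$ and $N'=\dim V'$.
\begin{enumerate}
\item[(a)] If $(E,\beta)$ is a space, then exactly one $\theta\in\Irr(U)$ lies over $\psi_\beta$, and $\theta(1)=q^{rN'/2}$.
\item[(b)] If $(E,\beta)$ is defective, then the $\theta\in\Irr(U)$ over $\psi_\beta$ correspond equivariantly to the quadratic forms on $V'$ with polar form $B$, and $\theta(1)=q^{(r-1)N'/2}$.
\end{enumerate}
In both cases $\theta$ has an extension to $UL_\theta$ with $z$ in its kernel.
\end{lemma}

\begin{proof}
The irreducible characters over $\psi_\beta$ correspond to the extensions of $\psi_\beta$ to the preimage of the kernel of the commutator pairing. Their degree is the square root of the index of this preimage. This proves (a).

In (b), let $e$ span the kernel of $\bar\beta$, with $\beta(e)=1$. The kernel of the pairing is $e\otimes V'$. The extensions of $\psi_\beta$ are determined by the functions $f(v)$ that they induce on the elements $(e\otimes v,0)$, and these are the functions satisfying $f(v+v')=f(v)f(v')\psi_0(B(v,v'))$. There are $q^{N'}$ of them. They are the functions $\psi_0\circ Q'$, where $Q'$ is a quadratic form with polar form $B$. This proves (b).

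If $q$ is odd, then $L_\theta=G(E)\times G(V')$ acts on a Heisenberg group through $\Sp(E\otimes V')$, and $z$ has trivial image in that group. The Weil representation \cite{Ger} gives the extension.

Let $q$ be even, so that $z=1$. In case (b), equip $V'$ with the form $Q'$. Then again $L_\theta=G(E)\times G(V')$. Let $o(\theta)\in H^2(L_\theta,\mathbb C^\times)$ be the obstruction to extending $\theta$. The characters in (a) and (b) are real, so their obstructions have order at most $2$. Form
\[
\widetilde E=E\perp X\perp X,\qquad\widetilde V'=V'\perp Y\perp Y,
\]
with $X$ and $Y$ hyperbolic of large dimension, and let $\widetilde\theta$ be the corresponding character of $U(\widetilde E,\widetilde V')$. The group $G(\widetilde E)\times G(\widetilde V')$ has a subgroup of index at most $2$ that is a product of two simple groups with trivial Schur multiplier \cite[\S6.1]{GLS}. Hence $\widetilde\theta$ extends.

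The orthogonal decomposition of $\widetilde E\otimes\widetilde V'$ gives an $L_\theta$-stable central product decomposition of $U(\widetilde E,\widetilde V')/\ker\widetilde\theta$, and $\widetilde\theta$ is a tensor product accordingly. The factors are $\theta$, two copies of a character attached to $E\otimes Y$, two copies of a character attached to $X\otimes V'$, and a character of a group on which $L_\theta$ acts trivially. Obstructions multiply under tensor products, so $o(\theta)=1$.
\end{proof}

\subsection{The recursion and its solution}

\begin{proposition}\label{prop:rec}
For $m,j\ge1$,
\[
a_m^{(j-1)}=u^{\binom m2}\,\bH^m\sum_{r+a+c+b=m}g_a^{(j)}\,\bZ_r\bW_c^{(j)}a_b^{(j)} .
\]
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:cliff} to $P=U\rtimes L$. Let $\psi\in\Irr(U)$ lie over $\psi_\beta$, and let $E_0$ be the radical of $\beta$. Then $L_\psi$ stabilizes $E_0$. By Lemma~\ref{lem:mob}(b), the count $K(P,\M(E))$ is the sum of the terms
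\[
K^\psi\bigl(L_{\psi,E_1},\M(E_0)\times\M(E_1)\bigr)
\]
over the orbits of pairs $(\psi,E_1)$ with $E=E_0\oplus E_1$. Put $r=\dim E_1$.

Projection gives a surjective homomorphism $U\to(E_0\otimes V')\times U(E_1,V')$, whose kernel lies in $\ker\psi_\beta$. So $\psi$ is the product of a linear character, given by some $\varphi\in\Hom(E_0,V')$, and a character $\theta$ as in Lemma~\ref{lem:heis}. Both factors extend to $UL_{\psi,E_1}$, with $z$ in the kernel. In case (b) of that lemma we regard $V'$ from now on as a quadratic space. Then
\[
L_{\psi,E_1}=G(E_1)\times\bigl(\GL(E_0)\times G(V')\bigr)_\varphi ,
\]
and the term above equals
\[
[\,|U|/\theta(1)\,]\;\sigma(E_1)\;K\bigl((\GL(E_0)\times G(V'))_\varphi,\M(E_0)\bigr).
\]
Here the twisting characters are trivial on $G(E_1)$: either they are trivial altogether, or $G(E_1)$ is symplectic.

Next apply Lemma~\ref{lem:mob}(b) to $\ker\varphi$, and put $a=\dim\ker\varphi$. As in Proposition~\ref{prop:GL}, the last factor becomes $g_a^{(j)}K(G(V')_W,\M(W))$. Here $W$ is the image of $\varphi$, and $\lambda_i$ is multiplied by $\lambda_i'^j\circ\det_W$. The sum over $W$ is given by Lemma~\ref{lem:sub}.

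It remains to collect the powers of $u$. Equation \eqref{eq:dimU} gives the factor $u^{\binom m2}$, and the degree of $\theta$ gives $u^{rN'/2}$ in case (a). In case (b) the degree gives $u^{(r-1)N'/2}$, and passing from a symplectic to a quadratic space lowers $\nu(V')$ by $N'/2$. So we obtain $\bZ_r$ in both cases.
\end{proof}

Define
\[
\cZ_j=\sum_{r\ge0}u^{j\binom r2}\bH^{jr}\bZ_r,\qquad
\cW_j=\sum_{c\ge0}u^{j\binom c2}\bH^{jc}\bW_c^{(j)} .
\]
We let $\Gamma$ act on functions by substituting $\bH$ for $w^2$, and we write $\delta$ for the indicator function of the zero spaces.

\begin{theorem}\label{th:master}
We have
\[
\sum_{m\ge0}a_m=\cZ_1\cW_1\cZ_2\cW_2\cdots\Gamma k
\qquad\text{and}\qquad
\cW_0\sum_{m\ge0}a_m=\delta .
\]
\end{theorem}

\begin{proof}
The second equation follows from Lemmas~\ref{lem:mob}(a) and~\ref{lem:sub}. For the first, iterate Proposition~\ref{prop:rec}. This writes $\sum_ma_m$ as the sum, over all finitely supported sequences $(r_j,c_j,n_j)_{j\ge1}$ of non-negative integers, of
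\[
\prod_{j\ge1}\Bigl(u^{\binom{m_j}2}g^{(j)}_{n_j}\,\bH^{m_j}\bZ_{r_j}\bW^{(j)}_{c_j}\Bigr)k,
\qquad m_j=\sum_{i\ge j}(r_i+c_i+n_i).
\]
The factors are ordered with $j$ increasing from left to right.

Split each $\bH^{m_j}$ into the factors $\bH^{r_i}$, $\bH^{c_i}$ and $\bH^{n_i}$ with $i\ge j$. Move $\bH^{r_i}$ to the right until it reaches $\bZ_{r_i}$, move $\bH^{c_i}$ until it reaches $\bW^{(i)}_{c_i}$, and move $\bH^{n_i}$ to the far right. By \eqref{eq:comm}, the powers of $u$ so produced cancel all the cross terms in $\binom{m_j}2$, except those between two of the $n_i$. What remains of $\binom{m_j}2$ is
\[
\sum_{i\ge j}\binom{r_i}2+\sum_{i\ge j}\binom{c_i}2+\binom{n_j+n_{j+1}+\cdots}2 .
\]
The sum now factorizes as stated.
\end{proof}

\subsection{Generating series}\label{ss:series}
To a function $\phi$ we attach the series $\sum_V\xi(V)\phi(V)w^{\dim V}$, where $V$ runs over the spaces of one kind. For symplectic spaces $\xi=1$. For quadratic spaces $\xi$ is one of two characters of the Witt group. The character $\xi_+$ is trivial, and $\xi_-$ agrees in even dimension with the type $\pm$ of the space. When $\spn$ occurs in the twist, we use only $\xi_+$.

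These series determine $D$. Indeed, if $\spn$ does not occur, then $D$ takes the same value on the two quadratic spaces of any odd dimension. If $\spn$ occurs, then $D(V)=0$ unless $\spn(-1)=1$, and this condition holds for exactly one space of each dimension.

Put $D_r^\varepsilon=\sum\xi(V)D(V)$, summed over the $r$-dimensional spaces of kind $\varepsilon$. For a partition $\mu$, let $m_j$ be the multiplicity of the part $j$, let $o(\mu)$ be the number of odd parts, and let $n(\mu)=\sum(a-1)\mu_a$. Let $\Delta$ be the substitution $w\mapsto u^{1/2}w$.

\begin{proposition}\label{prop:expansion}
Suppose that $q$ is odd, or that $\varepsilon=1$ and $(\lambda_1,\xi)\neq(1,\xi_+)$. Then the series of $\Gamma k$ on the spaces of kind $\varepsilon$ is
\[
\sum_\mu\ \prod_{j\ \mathrm{odd}}D^{\varepsilon}_{m_j}\prod_{j\ \mathrm{even}}D^{-\varepsilon}_{m_j}\cdot w^{|\mu|}\,u^{n(\mu)/2-\varepsilon o(\mu)/4}.
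\]
Here $D^{-\varepsilon}$ is formed with the same $z$, with trivial characters, and with trivial $\xi$.
\end{proposition}

\begin{proof}
Under the hypothesis, the exceptional operators contribute nothing to the series. Put $\sigma^\varepsilon(y)=\sum_V\xi(V)\sigma(V)y^{\dim V}$. This series is unchanged if $\sigma$ is replaced by $\sigma^{(j)}$, because the replacement amounts at most to scaling the forms by a non-square.

Let $\tau_j=w^j\Delta$ for even $j$, and $\tau_j=u^{-\varepsilon/4}w^j\Delta$ for odd $j$. We have $\nu(W_1\perp V'')-\nu(V'')=\nu(W_1)+\frac12\dim W_1\dim V''$. It follows that $\cZ_j$ acts on series as $\sigma^{-\varepsilon}(\tau_{2j})$, and $\cW_j$ acts as $\sigma^\varepsilon(\tau_{2j+1})$.

The series of $\sum_ma_m$ is $\sum_rD_r^\varepsilon\tau_1^r\cdot1$. So the second equation of Theorem~\ref{th:master} says that $\sigma^\varepsilon(y)^{-1}=\sum_rD^\varepsilon_ry^r$. The same holds for $-\varepsilon$. The first equation now gives
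\[
\Gamma k=\cdots\sigma^\varepsilon(\tau_3)^{-1}\sigma^{-\varepsilon}(\tau_2)^{-1}\sigma^\varepsilon(\tau_1)^{-1}\cdot1 .
\]
Finally, $\tau_{\mu_1}\tau_{\mu_2}\cdots1=w^{|\mu|}u^{n(\mu)/2-\varepsilon o(\mu)/4}$.
\end{proof}

\section{Characters of the classical groups}\label{sec:char}

We now compute the series $\Gamma k$ from the classification of the irreducible characters. We refer to \cite{L77,L84,L88} and \cite[Chapters 2 and 4]{GM}, and to \cite[\S1]{AMR} and \cite{Wal} for the full orthogonal groups.

\subsection{Symbols}
An ordered symbol is a pair of finite sets of non-negative integers, taken up to the usual shift. It has type $B$ or $D$ according as its total number $M$ of entries is odd or even. List the entries as $\zeta_1\ge\dots\ge\zeta_M$. Put $\alpha_a=\zeta_a-\lfloor(M-a)/2\rfloor$, and $\alpha_a=0$ for $a>M$. The rank of the symbol is $\sum\alpha_a$, and its $a$-invariant is $\mathbf a=\sum(a-1)\alpha_a$.

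Define $e_a=1$ if $a\equiv M\pmod2$, and $e_a=0$ otherwise. The \emph{gaps} $g_a=\alpha_a-\alpha_{a+1}+e_a$ form a sequence of non-negative integers. This sequence has no two consecutive zeros and is eventually equal to $e$, and every such sequence occurs.

Consider the path with vertices $1,2,\dots$, in which the edge $a$ joins $a$ to $a+1$. The edges with $g_a=0$ form a matching. Its unmatched vertices correspond to the entries that occur only once; let $s(g)$ be their number. There are $2^{s(g)}$ ordered symbols with gap sequence $g$. For $T\in\{B,D\}$, put
\[
F_T^{x}=\sum_{g\text{ of type }T}x^{s(g)}\prod_ay_a^{g_a-e_a}.
\]
The product is $w^{2\,\mathrm{rank}}u^{\mathbf a}$. Note that $F_B^0=0$ and $F_D^0=\prod_{i\text{ even}}(1-y_i)^{-1}$.

The unipotent characters of $\Sp_{2n}(q)$ and $\SO_{2n+1}(q)$ are labelled by the unordered symbols of type $B$ and rank $n$. Their codegrees have class $t^{n^2-\mathbf a}h^{(s(g)-1)/2}$.

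The unipotent characters of $\Ort^\pm_{2n}(q)$ are labelled by the ordered symbols of type $D$ and rank $n$. The sign $\pm$, which we denote by $\ty(\Lambda)$, is $+$ when the lengths of the two rows of $\Lambda$ are congruent modulo $4$. The codegrees have class $t^{n(n-1)-\mathbf a}h^{s(g)/2}$, and tensoring with $\dt$ interchanges the rows. A symbol is \emph{degenerate} if $s(g)=0$. If $s(g)>0$, then half of the symbols with gap sequence $g$ have each sign.

The normalized codegrees of unipotent characters therefore have generating series $\gamma^{-1}F_B^\gamma$ in type $B$, and $F_D^\gamma$ in type $D$. The latter becomes $F_D^0$ if we weight by $\ty(\Lambda)$, or if we keep only the characters fixed by $\dt$.

\subsection{Jordan decomposition}
An irreducible character of $\Sp_{2n}(q)$, $\SO_{2n+1}(q)$ or $\Ort^\pm_{2n}(q)$ is labelled by a semisimple class $(s)$ of the dual group and a unipotent character of its centralizer. We record these data as follows.
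\begin{itemize}
\item The eigenvalues $\pm1$ give symbols $\Lambda_+$ and $\Lambda_-$. For the three groups their types are $(B,D)$, $(B,B)$ and $(D,D)$ respectively. For even $q$ there is only $\Lambda_+$.
\item The other eigenvalues give monic polynomials $f_1,f_2,\ldots\in\F_q[X]$ without roots $\pm2$, almost all equal to $1$. An irreducible $f$ with root $x+x^{-1}$ corresponds to a general linear or unitary factor of the centralizer, and so to a partition. The multiplicity of $f$ in $f_i$ is the number of columns of length $i$ in that partition.
\end{itemize}
The integer $n$ is $\sum i\deg f_i$ plus the ranks of the symbols. The normalized codegree is the product of those of the symbols and of $u^{\sum\binom i2\deg f_i}$.

For irreducible $f$, put $\ty(f)=1$ if the factor is linear and $\ty(f)=-1$ if it is unitary, and extend multiplicatively. For odd $q$, we have $\ty(f)=\chi_q(f(2)f(-2))$, and we put $\omega(f)=\chi_q((-1)^{\deg f}f(-2))$. The sign of $\Ort_{2n}^\pm(q)$ is the product of $\prod\ty(f_i)^i$ and the signs of the symbols. A character of this group is fixed by $\dt$ exactly when its symbols are degenerate.

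For $\Sp_{2n}(q)$ and $\Ort^\pm_{2n}(q)$ with $q$ odd, the central character takes at $-1$ the value
\[
\ty(\Lambda_-)\,\kappa^{\operatorname{rank}\Lambda_-}\prod_i\omega(f_i)^i .
\]
To see this, recall that the value is $\theta(-1)$ for any pair $(T,\theta)$ in the Lusztig series. A cyclic factor of $T$ of order $q^d\mp1$ contributes $1$ exactly when the eigenvalue $x$ is a square in the dual factor. For $x\ne-1$, this means that $x+x^{-1}+2$ is a square in $\F_{q^d}$. For $x=-1$, the contribution is $\pm\kappa^d$.

Call a label \emph{symmetric} if $f_i(-X)=\pm f_i(X)$ for all $i$, and $\Lambda_+=\Lambda_-$ up to the order of the rows.

\begin{lemma}\label{lem:spin}
Let $q$ be odd. Every character fixed by $\spn$ has a symmetric label. A character of $\SO_{2n+1}(q)$ with a symmetric label is fixed by $\spn$. For $\Ort^\pm_{2n}(q)$, the following hold.
\begin{enumerate}
\item[(a)] Of the four characters with a given symmetric label and given non-degenerate unordered symbols, exactly two are fixed by $\spn$.
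\item[(b)] A character $\chi$ with a symmetric label and degenerate symbols is fixed by $\dt$ and $\spn$, and $e_\chi=(-1)^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{L88}, the orbits of diagonal automorphisms on $\Irr(\SO(V))$ correspond to the classes of pairs $(s,\psi)$, where $\psi$ is a unipotent character of the connected centralizer of $s$. The length of an orbit is the order of the stabilizer of $\psi$ in the group of rational components of the centralizer. The same holds for the spin group, with $s$ replaced by its image in the adjoint dual group.

Tensoring by $\spn$ replaces $(s,\psi)$ by $(-s,\psi)$. If these two pairs are conjugate in the dual of $\SO(V)$, then the orbit for the spin group is longer than the orbit for $\SO(V)$. The character is then reducible on $\Omega(V)$. So a character of $\SO(V)$ is fixed by $\spn$ exactly when the two pairs are conjugate. This proves the first two statements.

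In even dimension, a symmetric label means that the two pairs are conjugate under the full orthogonal group. In case (a), the conjugating element can be corrected by a reflection in an eigenspace of $s$, so we may take it of determinant $1$. The four characters restrict irreducibly to $\SO(V)$, and so each is fixed by exactly one of $\spn$ and $\spn\cdot\dt$. A proper similitude with non-square multiplier permutes the four characters and interchanges $\spn$ and $\spn\cdot\dt$. This proves (a).

In case (b), $\chi$ is induced from a character $\chi_1$ of $\SO(V)$ and is determined by its label. So $\chi$ is fixed by both characters, and $e_\chi=1$ exactly when $\spn\cdot\chi_1=\chi_1$. Over an algebraic closure, the conjugating element interchanges the eigenspaces of $x$ and $-x$. It can be chosen of determinant $1$ away from the eigenvalues $\pm\sqrt{-1}$. On those eigenspaces it has determinant $(-1)^b$, where $b$ is the multiplicity of $\sqrt{-1}$. Degenerate symbols have even rank, so $b\equiv n\pmod 2$. The stabilizer of $(s,\psi)$ lies in the special orthogonal group, so the determinant does not depend on the choice. This proves (b).
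\end{proof}

\subsection{The series}
Put $\Pi=\prod_i(1-y_i)$, $\Pi^+=\prod_i(1+y_i)$ and $\rho=wu^{-1/4}$. A tilde denotes the substitution $y_i\mapsto y_i^2$. Let $\gamma'=\gamma$ if $z=1$, and $\gamma'=0$ if $z=-1$.

\begin{proposition}\label{prop:series}
The series of $\Gamma k$ is as follows.
\begin{enumerate}
\item For $q$ odd and symplectic spaces, it is $\gamma^{-1}\Pi F_B^\gamma F_D^{\gamma'}$.
\item For $q$ odd, $\lambda_1=1$ and $\xi_+$, it is $\Pi\,(F_D^\gamma F_D^{\gamma'}+\rho F_B^\gamma F_B^{\gamma'})$.
\item For $q$ odd, $\lambda_1=1$, $z=-1$ and $\xi_-$, it is the series in \textup{(2)} with $w^2$ replaced by $\kappa w^2$.
\item For $(\lambda_1,\lambda_2)=(\spn,1)$ and $z=1$, it is $\Pi^+(\widetilde F_D^{2h}+\rho\widetilde F_B^{2h})$.
\item For $q$ even and $\lambda_1=1$, it is $\gamma^{-1}F_B^\gamma$ for symplectic spaces, and $F_D^\gamma$ for $\xi_+$.
\item In every other case it is $\prod_{i\ \mathrm{odd}}(1-\beta y_i)\prod_{i\ \mathrm{even}}(1-y_i)^{-1}$, for an integer $\beta$ depending on the case.
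\end{enumerate}
\end{proposition}

\begin{proof}
The series is the product of $\Gamma$, a sum over the polynomials $f_i$, and a sum over the symbols. The signs attached to $f_i$ matter only for odd $i$.

By Green \cite{Green}, the characters of $\GL_n(q)$ are labelled in the same way by monic polynomials $f_i$ with $f_i(0)\ne0$. The central sign is $\prod\chi_q((-1)^{\deg f_i}f_i(0))^i$, and a character is fixed by $\chi_q\circ\det$ exactly when all the $f_i$ are polynomials in $X^2$. So Proposition~\ref{prop:GL} gives $\Gamma=\prod_i\Gamma_i(y_i)$. Here $\Gamma_i=1$ if $z=-1$ and $i$ is odd. Otherwise $\Gamma_i(y)$ is $(1-qy^2)/(1-y^2)$ if $\spn$ occurs, and $(1-qy)/(1-y)$ if it does not.

For odd $q$, the sums of $y^{\deg f}$ over the monic $f$ without roots $\pm2$, weighted by $1$, $\ty$, $\omega$ and $\ty\cdot\,\omega$, are respectively
\[
\frac{(1-y)^2}{1-qy},\qquad1-y,\qquad1-y,\qquad1-\kappa y .
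\]
On taking logarithms, this amounts to the corresponding sums over $\F_{q^d}\setminus\{\pm2\}$ being $q^d-2$, $-1$, $-1$ and $-\kappa^d$. For even $q$, the first two sums are $(1-y)/(1-qy)$ and $1-y$. A symmetric $f$ has the form $f_0(X^2)$ or $Xf_0(X^2)$, with $f_0(4)\neq0$. The sums over these, weighted by $1$ and by $\omega$, are $(1+y)(1-y^2)/(1-qy^2)$ and $1+\chi_q(2)y$.

So the product of the first two factors is $\prod_{i\text{ odd}}(1-\beta y_i)\prod_{i\text{ even}}(1-\beta_0y_i)$, with the following values.
\begin{itemize}
\item If $q$ is odd and $\spn$ does not occur, then $\beta_0=1$. For trivial $\xi$ we have $\beta=1$. For $\xi_-$, we have $\beta=q$ if $z=1$ and $\beta=\kappa$ if $z=-1$.
\item If $q$ is even, then $\beta_0=0$. We have $\beta=0$ for trivial $\xi$, and $\beta=q$ for $\xi_-$.
\item If $\spn$ occurs and $\iota=0$, then $\beta_0=-1$. We have $\beta=-1$ if $z=1$, and $\beta=-\chi_q(2)$ if $z=-1$. By Lemma~\ref{lem:spin}(b), taking $\iota=1$ changes the sign of $\beta$.
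\end{itemize}

It remains to multiply by the sum over symbols. In odd dimension, $\Ort(V)=\SO(V)\times\{\pm1\}$, and there is a contribution only in (2) with $z=1$ and in (4). In (2), the two spaces give the factor $2\cdot2h\,\rho=\gamma^2\rho$. In (4), only the space with $\spn(-1)=1$ contributes, and it gives $2h\rho$. In (3), the two signs attached to $\Lambda_-$ cancel, leaving $\kappa^{\operatorname{rank}\Lambda_-}$. With Lemma~\ref{lem:spin}, this gives (1)--(5).

In the remaining cases only degenerate symbols survive. According as $\beta_0$ is $1$, $0$ or $-1$, they contribute $(F_D^0)^2$, $F_D^0$ or $\widetilde F_D^0$. This gives (6).
\end{proof}

\section{Proof of the conjecture}\label{sec:proof}

\subsection{Superposition of matchings}
Call a partition \emph{orthogonal} if its even parts have even multiplicity, and \emph{symplectic} if its odd parts have even multiplicity. For a sequence $c=(c_r)_{r\geq0}$ with $c_0=1$, put
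\begin{align*}
\Phi_+(c)&=\sum_{\mu\text{ orthogonal}}\ \prod_{j\text{ odd}}c_{m_j}\cdot w^{|\mu|}u^{n(\mu)/2-o(\mu)/4},\\
\Phi_-(c)&=\sum_{\mu\text{ symplectic}}\ \prod_{j\text{ even}}c_{m_j}\cdot w^{|\mu|}u^{n(\mu)/2+o(\mu)/4}.
\end{align*}

\begin{lemma}\label{lem:dimer}
\begin{enumerate}
\item[(a)] Let $c_1=\gamma\gamma'$ and $c_2=\gamma^2+\gamma'^2-1$. For $r\ge3$, let $c_r=2\gamma\gamma'$ if $r$ is odd, and $c_r=\gamma^2+\gamma'^2$ if $r$ is even. Then
\[
\Phi_-(c)=\gamma^{-1}\Pi F_B^\gamma F_D^{\gamma'},\qquad
\Phi_+(c)=\Pi\,(F_D^\gamma F_D^{\gamma'}+\rho F_B^\gamma F_B^{\gamma'}).
\]
\item[(b)] If $c=(1,2h,1,0,0,\dots)$, then $\Phi_+(c)=\Pi^+(\widetilde F_D^{2h}+\rho\widetilde F_B^{2h})$.
\item[(c)] If $c=(1,0,-\beta,0,0,\dots)$, then $\Phi_+(c)=\prod_{i\ \mathrm{odd}}(1-\beta y_i)\prod_{i\ \mathrm{even}}(1-y_i)^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider $\Pi F_T^\gamma F_{T'}^{\gamma'}$, and let $e$ and $e'$ be the sequences attached to $T$ and $T'$. Fix the two matchings and sum over the non-zero gaps. Apart from the factor $y_a^{-e_a-e'_a}$, the edge $a$ then has weight
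\[
\frac{y_a^2}{1-y_a},\qquad y_a,\qquad 1-y_a,
\]
according as it lies in none, one or both of the matchings. Expanding, we obtain a sum of monomials $\prod y_a^{g_a-e_a-e'_a}$.

Fix $g$, and call \emph{components} the connected components of the graph formed by the edges with $g_a\le1$. An edge with $g_a=0$ lies in both matchings. It is a component by itself, which we call a \emph{pair}, and it has weight $1$. Every other component is a path with $g_a=1$ on all its edges. Suppose that it has $r$ vertices. For $r=1$ the weight is $\gamma\gamma'$. For $r\ge2$ the edges can alternate between the two matchings in two ways, and each end is unmatched in one of them. This gives $2\gamma\gamma'$ for odd $r$ and $\gamma^2+\gamma'^2$ for even $r$. For $r=2$ there is a further term $-1$, from an edge lying in both matchings. So the weight is always $c_r$.

If $(T,T')=(B,D)$, there is also one infinite path, on which the alternation is forced. Its weight is $\gamma$ if an even number of vertices precede it, and $\gamma'$ otherwise. In the second case some finite path has odd $r$, so the term vanishes if $\gamma'=0$. We may therefore always take the weight to be $\gamma$.

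We convert $g$ into a partition, as in the combinatorics of the Springer correspondence. Put
\[
\alpha_a=\sum_{b\ge a}(g_b-e_b-e_b'),\qquad k_a=2\alpha_a+e_a+e_a'-1 .
\]
Then $k_a-k_{a+1}=2(g_a-1)$. So $k$ is constant on each path, has the form $(l-1,l+1)$ on each pair, and drops by at least $2$ from one component to the next. Replace each $(l-1,l+1)$ by $(l,l)$. The result is a partition $\mu$, from which $g$ can be recovered.

For $(B,D)$ we obtain all symplectic partitions, and the finite paths correspond to the groups of equal even parts. For $(D,D)$ and $(B,B)$ we obtain all orthogonal partitions of even and of odd size respectively, and the paths correspond to the groups of equal odd parts. The monomial is $w^{2\sum\alpha_a}u^{\sum(a-1)\alpha_a}$, and each replacement lowers $\sum(a-1)k_a$ by $1$. It follows that the monomial equals
\[
w^{|\mu|}u^{n(\mu)/2+o(\mu)/4},\qquad w^{|\mu|}u^{n(\mu)/2-o(\mu)/4},\qquad\rho^{-1}w^{|\mu|}u^{n(\mu)/2-o(\mu)/4}
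\]
in the three cases. This proves (a).

(b) In $\Pi^+\widetilde F_T^{2h}$ there is a single matching. Apart from the factor $y_a^{-2e_a}$, an edge has weight $1+y_a$ if it lies in the matching, and $y_a^2/(1-y_a)$ otherwise. So the components are pairs of weight $1$, single vertices of weight $2h$, and paths on two vertices of weight $1$. We conclude as in (a).

(c) The partitions that contribute have the form $(l_1,l_1,l_2,l_2,\dots)$, with no odd $l_i$ repeated. Replace each $(l,l)$ by $(\lceil l/2\rceil,\lfloor l/2\rfloor)$. This is a bijection onto the partitions $\alpha$ with $\alpha_a-\alpha_{a+1}\le1$ for all odd $a$. The term of $\mu$ becomes $(-\beta)^{o(\mu)/2}\prod y_a^{\alpha_a-\alpha_{a+1}}$, and $o(\mu)/2$ is the sum of $\alpha_a-\alpha_{a+1}$ over odd $a$.
\end{proof}

\subsection{Odd characteristic}

\begin{proposition}\label{prop:odd}
If $q$ is odd, then $D(V)\in\mathbb Q[h]$ for every space $V$ and every twist. In particular, $D(V)$ has defect zero.
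\end{proposition}

\begin{proof}
We claim that $D(V)=1$ for symplectic $V$, and that $D_r^+=c_r$, where $c$ is as follows. In case (2) of Proposition~\ref{prop:series}, it is the sequence of Lemma~\ref{lem:dimer}(a). In case (3), it is the same sequence with $c_{2b}$ multiplied by $\kappa^b$. In cases (4) and (6), it is the sequence of Lemma~\ref{lem:dimer}(b) and (c) respectively.

By Proposition~\ref{prop:series} and Lemma~\ref{lem:dimer}, these values satisfy all the equations of Proposition~\ref{prop:expansion}. Those equations have only one solution. Indeed, in the coefficient of $w^N$, the partition $(1^N)$ contributes $D_N^\varepsilon$ times a unit, and every other partition involves only spaces of smaller dimension. This proves the claim, and the series determine $D$ by \S\ref{ss:series}.
\end{proof}

\begin{example}
For $\Sp_4(q)$ and the trivial twist, the coefficient of $w^4$ in $\Gamma k$ is
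\[
4h+(8h-1)u+4hu^2+u^4 .
\]
The four terms correspond to the unipotent classes $(4)$, $(2,2)$, $(2,1,1)$ and $(1^4)$. The last term is $u^4D(V)$, and it accounts for the Steinberg character.
\end{example}

\subsection{Characteristic two}

\begin{proposition}\label{prop:even}
Let $q$ be even. Then $D(V)=1$ for symplectic $V$. For quadratic $V$ of dimension at least $4$, we have $D(V)=2h$ if $\lambda_1=1$, and $D(V)=0$ if $\lambda_1=\dt$.
\end{proposition}

\begin{proof}
First let $\lambda_1=1$. Represent a function by the pair $(\phi_S,\phi_O)$ consisting of its symplectic series and its $\xi_+$-series. Let $\sigma_r^S$ and $\sigma_r^O$ be the sums of $\sigma$ over the symplectic and the quadratic spaces of dimension $r$, with $\sigma_r^O$ referring to the defective space when $r$ is odd. Lemma~\ref{lem:mob}(b), applied to the kernel of the polar form, gives $\sigma^O_{2b+1}=-\sigma^O_{2b}$.

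By Theorem~\ref{th:master},
\begin{equation}\label{eq:even}
\cW_0\cZ_1\cW_1\cZ_2\cdots\Gamma k=(1,1).
\end{equation}
This determines the $\sigma_N^S$ and $\sigma_N^O$ by induction on $N$. Indeed, in the coefficient of $w^N$ they occur only through $\cW_0$, each multiplied by a unit, and all other terms involve smaller dimensions. We show that the solution is $\sigma_2^S=\sigma_1^O=-1$, with all other values in positive dimension equal to $0$.

Put $\theta_j=w^{2j}\Delta$. With the proposed values, the definitions give
\begin{align*}
\cZ_j(\phi_S,\phi_O)&=\bigl(\phi_S-\theta_j\phi_O,\ (1-\theta_j^2)\phi_O\bigr),\\
\cW_j(\phi_S,\phi_O)&=\bigl((1-\theta_j\theta_{j+1})\phi_S,\ \phi_O-4h\,\theta_{j+1}\phi_S\bigr).
\end{align*}
Let $S_j$ and $O_j$ be the parts of $\gamma^{-1}F_B^\gamma$ and $F_D^\gamma$ coming from the sequences with $\alpha_1\le j$. Thus $S_{-1}=0$ and $O_0=1$. Prefixing $j$ to a sequence $\alpha$ applies $\theta_j$ to its monomial. Separate the sequences with $\alpha_1=j$ according as the vertex $1$ is unmatched or matched. Since $\gamma^2=4h$, this gives
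\begin{align*}
S_j&=S_{j-1}+\theta_jO_j+\theta_j\theta_{j+1}S_j&&(j\ge0),\\
O_j&=O_{j-1}+4h\,\theta_jS_{j-1}+\theta_j^2O_j&&(j\ge1).
\end{align*}

Put $v_j=(S_j,\,O_j+4h\,\theta_{j+1}S_j)$. Then $\cW_jv_j=(S_{j-1}+\theta_jO_j,\,O_j)$. Hence $\cZ_j\cW_jv_j=v_{j-1}$ for $j\ge1$, and $\cW_0v_0=(1,1)$. By Proposition~\ref{prop:series}(5), $v_j$ tends to $\Gamma k$ as $j\to\infty$. So the proposed values satisfy \eqref{eq:even}, and are therefore the true ones.

It follows that $\sum_ma_m$ is represented by $v_0$. Since $S_0=\sum_nu^{n^2}w^{2n}$, we obtain $D(V)=1$ for symplectic $V$. We also find that the values of $D$ on the two quadratic spaces of each positive even dimension add up to $4h$.

For $\xi_-$, and for $\lambda_1=\dt$, Proposition~\ref{prop:expansion} applies. By Proposition~\ref{prop:series}(6) and Lemma~\ref{lem:dimer}(c), the argument of Proposition~\ref{prop:odd} gives $D_r^+=0$ for $r\ge4$. The result follows.
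\end{proof}

\subsection{The main result}

\begin{theorem}\label{th:main}
Let $q$ be a power of $p$, and let $G$ be one of the following groups:
\begin{enumerate}
\item[(i)] $\Sp_{2n}(q)$, with $n\ge1$;
\item[(ii)] a group with $\Omega(V)\le G\le\Ort(V)$, where $q$ is odd and $\dim V\ge5$;
\item[(iii)] $\Omega^\pm_{2n}(q)$, where $q$ is even and $n\ge3$.
\end{enumerate}
Then Conjecture~\ref{conj} holds for every $p$-block of $G$ of positive defect.
\end{theorem}

\begin{proof}
Let $V$ be the natural module. The complex of non-trivial $p$-subgroups of $G$ is $G$-homotopy equivalent to the building \cite{Quillen,TW}. The complex of flags of non-zero totally singular subspaces of $V$ is the building or, for even-dimensional quadratic spaces of type $+$, a subdivision of it. So the signed set $X$ of chains of $p$-subgroups equals, as a virtual $G$-set, the signed set of such flags.

Let $z\in Z(G)$, and form $K(G,X)$ with trivial twisting characters. In case (i) it equals $D(V)=1$. In case (iii) it equals $1$, by Lemma~\ref{lem:index} and Proposition~\ref{prop:even}. In case (ii) it has defect zero, by Lemma~\ref{lem:index} and Proposition~\ref{prop:odd}; the twist by $\spn\cdot\dt$ is covered by scaling the form.

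Now fix a character $\omega$ of $Z(G)$, an integer $d>0$ and a residue $\pm r$. Averaging over $z$ shows that the alternating count of the characters of the groups $N_G(\mathcal C)$ that lie over $\omega$ and have invariants $d$ and $\pm r$ is zero.

Every block of $G$ of positive defect has a Sylow $p$-subgroup $S$ as a defect group. This is proved in \cite{Hum} for the simply connected groups, and it passes to central quotients and to overgroups of $p'$-index. Moreover $C_G(S)=Z(G)\times Z(S)$. By Brauer's first main theorem, there is therefore exactly one block $B_\omega$ of positive defect over each $\omega$.

A block of $N_G(\mathcal C)$ of positive defect lying over $\omega$ induces to a block of positive defect lying over $\omega$, that is, to $B_\omega$. So for $d>0$ the count above is the sum in Conjecture~\ref{conj} for $B_\omega$. For $d=0$ every term of that sum is zero.
\end{proof}

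\begin{corollary}\label{cor:simple}
The conjectures of Dade and Uno hold in the defining characteristic for the simple groups $\operatorname{PSp}_{2n}(q)$, $\Omega_{2n+1}(q)$ and $\operatorname{P\Omega}^\pm_{2n}(q)$.
\end{corollary}

\begin{proof}
Each of these groups is isomorphic to $G/Z(G)$ for a group $G$ as in Theorem~\ref{th:main}, and $Z(G)$ is a $p'$-group. Passing to the quotient preserves the chains and their normalizers. It retains the characters over the trivial character of $Z(G)$, and divides all their codegrees by $|Z(G)|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHH} J. An, F. Himstedt and S.-C. Huang, Dade's invariant conjecture for the symplectic group $\Sp_4(2^n)$ and the special unitary group $\operatorname{SU}_4(2^{2n})$ in defining characteristic, \emph{Comm. Algebra} 38 (2010).

\bibitem{AMR} A.-M. Aubert, J. Michel and R. Rouquier, Correspondance de Howe pour les groupes r\'eductifs sur les corps finis, \emph{Duke Math. J.} 83 (1996).

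\bibitem{Bird} K. Bird, Dade's ordinary conjecture for the finite special unitary groups, preprints.

\bibitem{Broue} M. Brou\'e, Isom\'etries parfaites, types de blocs, cat\'egories d\'eriv\'ees, \emph{Ast\'erisque} 181--182 (1990).

\bibitem{BG} O. Brunat and J.-B. Gramain, Perfect isometries and Murnaghan--Nakayama rules, arXiv:1305.7449.

\bibitem{BK} J. Brundan and A. Kleshchev, Odd Grassmannian bimodules and derived equivalences for spin symmetric groups, arXiv:2203.14149.

\bibitem{Crapo} H. Crapo, The M\"obius function of a lattice, \emph{J. Combin. Theory} 1 (1966).

\bibitem{Dade} E. C. Dade, Counting characters in blocks, I, \emph{Invent. Math.} 109 (1992).

\bibitem{ELV} M. Ebert, A. Lauda and L. Vera, Derived superequivalences for spin symmetric groups and odd $\mathfrak{sl}_2$-categorifications, preprint, 2022.

\bibitem{GM} M. Geck and G. Malle, \emph{The character theory of finite groups of Lie type}, Cambridge University Press, 2020.

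\bibitem{Ger} P. G\'erardin, Weil representations associated to finite fields, \emph{J. Algebra} 46 (1977).

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{Green} J. A. Green, The characters of the finite general linear groups, \emph{Trans. Amer. Math. Soc.} 80 (1955).

\bibitem{Hum} J. E. Humphreys, Defect groups for finite groups of Lie type, \emph{Math. Z.} 119 (1971).

\bibitem{IN} I. M. Isaacs and G. Navarro, New refinements of the McKay conjecture for arbitrary finite groups, \emph{Ann. of Math.} 156 (2002).

\bibitem{KL} A. Kleshchev and M. Livesey, RoCK blocks for double covers of symmetric groups and quiver Hecke superalgebras, arXiv:2201.06870.

\bibitem{KR} R. Kn\"orr and G. R. Robinson, Some remarks on a conjecture of Alperin, \emph{J. London Math. Soc.} 39 (1989).

\bibitem{Ku} C.-H. Ku, \emph{Dade's ordinary conjecture for the finite unitary groups in the defining characteristic}, Ph.D. thesis, California Institute of Technology, 1999.

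\bibitem{Liv} M. Livesey, Brou\'e's perfect isometry conjecture holds for the double covers of the symmetric and alternating groups, arXiv:1408.4709.

\bibitem{L77} G. Lusztig, Irreducible representations of finite classical groups, \emph{Invent. Math.} 43 (1977).

\bibitem{L84} G. Lusztig, \emph{Characters of reductive groups over a finite field}, Princeton University Press, 1984.

\bibitem{L88} G. Lusztig, On the representations of reductive groups with disconnected centre, \emph{Ast\'erisque} 168 (1988).

\bibitem{OU} J. B. Olsson and K. Uno, Dade's conjecture for general linear groups in the defining characteristic, \emph{Proc. London Math. Soc.} 72 (1996).

\bibitem{AWC} OpenAI, The blockwise Alperin weight conjecture, preprint, 2026, github.com/openai/math.

\bibitem{Quillen} D. Quillen, Homotopy properties of the poset of nontrivial $p$-subgroups of a group, \emph{Adv. Math.} 28 (1978).

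\bibitem{Spath} B. Sp\"ath, A reduction theorem for Dade's projective conjecture, \emph{J. Eur. Math. Soc.} 19 (2017).

\bibitem{Suk} H. Sukizaki, Dade's conjecture for special linear groups in the defining characteristic, \emph{J. Algebra} 220 (1999).

\bibitem{TW} J. Th\'evenaz and P. J. Webb, Homotopy equivalence of posets with a group action, \emph{J. Combin. Theory Ser. A} 56 (1991).

\bibitem{Uno} K. Uno, Conjectures on character degrees for the simple Thompson group, \emph{Osaka J. Math.} 41 (2004).

\bibitem{Wal} J.-L. Waldspurger, Une conjecture de Lusztig pour les groupes classiques, \emph{M\'em. Soc. Math. Fr.} 96 (2004).

\end{thebibliography}
\end{document}
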